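\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Comp}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hur}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
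\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Transversals, twists, and automorphisms]{Transversals, twists, and the automorphism group of a noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1993, Elliott and R\o rdam showed that the automorphism group of the irrational rotation algebra $A_\theta$ maps onto $\GL_2(\Z)$, with kernel the approximately inner automorphisms. The linear automorphisms of Brenken and Watatani split this extension over $\SL_2(\Z)$, but they cannot be completed to a splitting over $\GL_2(\Z)$. We prove that the extension nevertheless splits, for every irrational $\theta$. We also prove that this is special to dimension two. For a simple noncommutative torus of dimension at least three, the map from automorphisms of the algebra to automorphisms of its Elliott invariant has no homomorphic section, even over a certain subgroup of order $24$. Both proofs have parallels with the method of Duwenig and Emerson for Poincar\'e duality of $A_\theta$. The section is assembled from the projective modules attached to pairs of transverse linear foliations. The obstruction is found by inflating a twist over $\R$ and applying equivariant Bott periodicity.
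\end{abstract}

\maketitle

\section{Introduction}

For irrational $\theta$, let $A_\theta$ be the C*-algebra generated by unitaries $U$ and $V$ with
\[ VU=e^{2\pi i\theta}UV. \]
The group $\K_1(A_\theta)$ is free abelian on the classes of $U$ and $V$, so each automorphism of $A_\theta$ has a matrix in $\GL_2(\Z)$. Building on the structure theorem of Elliott and Evans \cite{EE}, Elliott and R\o rdam \cite{ER} established the exact sequence
\begin{equation}\label{eq:ER}
1\longrightarrow \overline{\Inn}(A_\theta)\longrightarrow \Aut(A_\theta)\longrightarrow \GL_2(\Z)\longrightarrow 1,
\end{equation}
and showed that its kernel is topologically simple. This leaves the question of whether \eqref{eq:ER} splits.

For an ordinary torus, the map $\mathrm{Homeo}(\T^d)\to\GL_d(\Z)$ is split by the linear maps. Brenken \cite{Br} and Watatani \cite{Wa} showed that the linear maps of determinant $1$ survive on $A_\theta$, which splits \eqref{eq:ER} over $\SL_2(\Z)$. Determinant $-1$ is a different matter. No such automorphism preserves the smooth subalgebra \cite{CEGJ}, and no splitting can extend that of Brenken and Watatani (Proposition \ref{prop:noext}).

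The question has a counterpart for any simple noncommutative torus $A$. By classification, the homomorphism
\begin{equation}\label{eq:ell}
\Aut(A)\longrightarrow \Aut(\Ell(A))
\end{equation}
to the automorphism group of the Elliott invariant is onto, and one asks for a homomorphic section. This is the \emph{splitting problem}, so named by Katsura \cite{Ka} in the setting of Kirchberg algebras. It is a case of Question 9.12 of Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}, which asks when a group action on the invariant comes from an action on the algebra.

Several partial results are known. Katsura lifts actions of finite groups with cyclic Sylow subgroups to UCT Kirchberg algebras. Actions of a finite group $G$ lift to classifiable algebras which absorb $M_{|G|^\infty}$, by \cite{BS} and \cite[Corollary 9.14]{CGSTW}, but no noncommutative torus absorbs an infinite-dimensional UHF algebra. The closest result is due to Zhang \cite{Zh}: on a unital simple A$\T$-algebra of real rank zero, each single involution of $\K_1$ lifts to an involution. As far as we know, the splitting problem has not been decided for any simple noncommutative torus.

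We decide it for all of them. The method involves two ideas which have parallels in the work of Duwenig and Emerson \cite{DE} on Poincar\'e duality for $A_\theta$.

The first is that two transverse linear foliations produce a finitely generated projective module, by reduction to a transversal. In \cite{DE} the foliations are Kronecker flows of irrational slope. We use foliations of $\T^2\times\T^2$ by planes of rational slope, whose modules are $\GL_2(\Z)$-equivariant. The modules of slopes $2$ and $-2$ cancel on $\K_1$, and together they spread each point out over the torus. They can therefore serve as connecting maps in an inductive system with a simple limit. There is one defect: $\GL_2(\Z)$ acts on the Bott class of $\T^2$ by the determinant, whereas automorphisms of $A_\theta$ fix $\K_0$. We remove it by blowing up the origin.

The second idea is to study a cyclic group of invertible $\KK$-classes, or twists, by inflating over $\R$ and passing to the mapping torus. For the group $\Z$ of \cite{DE}, inflation loses nothing. For $\Z/2$ it loses something, and the loss is governed by the twist by the sign character. We deduce that certain modules over $\F_2$ attached to an action must lift to $\Z/4$. The one attached to the Hurwitz quaternions does not.

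Here is the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a simple noncommutative torus of dimension $d\ge 2$. Then \eqref{eq:ell} has a homomorphic section if and only if $d=2$. More precisely:
\begin{enumerate}
\item For every irrational $\theta$ the sequence \eqref{eq:ER} splits, so that
\[ \Aut(A_\theta)\cong\overline{\Inn}(A_\theta)\rtimes\GL_2(\Z). \]
\item If $d\geq 3$, there is a faithful action of $Q_8\times\Z/3$ on $\Ell(A)$, trivial on $\K_0(A)$, which is not induced by any action on $A$.
\end{enumerate}
\end{theorem}

Both parts are proved in greater generality, in Theorems \ref{thm:pos} and \ref{thm:neg}. When $\theta$ is quadratic, the section can also be made to commute, after stabilization, with a trace-scaling automorphism (Theorem \ref{thm:RM}).

Some debts should be recorded. Connecting maps which contain one copy of the identity among many point evaluations are due to Goodearl \cite{Go}. Blowing up the fixed point of a linear action on a torus is a device of Katok and Lewis \cite{KL}. Part (2) is in the spirit of Carlsson's counterexample to Steenrod's realization problem \cite{Ca}, and of the theorem of Ausoni, Dundas and Rognes \cite{ADR} that $\K_3(ku)\to\K_3(\Z)$ is not onto. The latter suggested looking at quaternions, although we use neither result.

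\section{Preliminaries}

\subsection{Noncommutative tori}

Let $\Theta$ be a real skew-symmetric $d\times d$ matrix. The \emph{noncommutative torus} $A_\Theta$ of dimension $d$ is the universal C*-algebra generated by unitaries $W_x$, for $x\in\Z^d$, with
\[ W_xW_y=e^{\pi i\langle x,\Theta y\rangle}W_{x+y}. \]
Both of its $\K$-groups are free abelian of rank $2^{d-1}$ \cite{PV}. If $A_\Theta$ is simple, then it is an A$\T$-algebra of real rank zero with a unique trace \cite{EE,Ph}. The simple tori of dimension two are the $A_\theta$ with $\theta$ irrational. For these, the trace is an order isomorphism from $\K_0(A_\theta)$ onto $\Z+\theta\Z$ \cite{PV,Ri}.

\subsection{The splitting problem}

The \emph{Elliott invariant} $\Ell(A)$ of a unital C*-algebra consists of $(\K_0(A),\K_0(A)^+,[1])$, the group $\K_1(A)$, and the tracial state space with its pairing with $\K_0(A)$. We use the classification theorem in the following form.

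\begin{theorem}[\cite{GLN,EGLN,TWW}]\label{thm:class}
Let $A$ and $B$ be unital, simple, separable, infinite-dimensional C*-algebras which have finite nuclear dimension and satisfy the UCT. Then every isomorphism $\Ell(A)\cong\Ell(B)$ is induced by an isomorphism $A\cong B$.
\end{theorem}

Let $A$ be a unital, simple, infinite-dimensional A$\T$-algebra of real rank zero. Then $\K_0(A)$ is a simple dimension group other than $\Z$, and the tracial states of $A$ correspond bijectively to the states of $\K_0(A)$; see \cite{Ro}. Therefore
\[ \Aut(\Ell(A))=\Aut(\K_0(A),\K_0(A)^+,[1])\times\Aut(\K_1(A)). \]
For $A=A_\theta$ the first factor is trivial, and \eqref{eq:ell} is the quotient map in \eqref{eq:ER}.

The Brenken--Watatani action of $\SL_2(\Z)$ on $A_\theta$ is given by $\gamma_g(W_x)=W_{gx}$. The next observation explains why we have to abandon it.

\begin{proposition}\label{prop:noext}
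No section of \eqref{eq:ER} restricts to $\gamma$ on $\SL_2(\Z)$.
\end{proposition}

\begin{proof}
Take $U$ and $V$ to be the unitaries $W_x$ of the two basis vectors. Suppose there is such a section, and let $\alpha$ be its value at $h=\mat{1&0\\0&-1}$. Put $g=\mat{1&1\\0&1}$. The Fourier coefficients of an element fixed by $\gamma_g$ are square-summable and constant on $g$-orbits, so the fixed-point algebra of $\gamma_g$ is $C^*(U)$. Since $hgh^{-1}=g^{-1}$, the automorphism $\alpha$ preserves $C^*(U)$. It also preserves the trace, so it acts on the spectrum of $U$ by a homeomorphism preserving Lebesgue measure, that is, by an isometry. As $\alpha$ fixes $[U]$, we get $\alpha(U)=cU$ for a scalar $c$. In the same way $\alpha(V)=c'V^{-1}$. The commutation relation now gives $e^{2\pi i\theta}=e^{-2\pi i\theta}$, which is false.
\end{proof}

\section{Pairs of transverse foliations}\label{sec:trans}

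From now on $G=\GL_2(\Z)$. It acts linearly on $\T^2=\R^2/\Z^2$ and diagonally on $\T^2\times\T^2$. For $s\in\R\cup\{\infty\}$, the planes parallel to $\{(x,sx):x\in\R^2\}$ form a $G$-invariant foliation of $\T^2\times\T^2$. Foliations of different slopes are transverse.

The leaves of slope $0$ are the tori $\T^2\times\{y\}$, and their leaf space is $\T^2$. For an integer $k\ne0$, the leaf $T_k=\{(x,kx)\}$ is compact and meets every leaf of slope $0$ in $k^2$ points. Reducing the foliation of slope $0$ to the transversal $T_k$, as in \cite{MRW,DE}, gives an \'etale groupoid with compact unit space. The resulting equivalence bimodule is $C(T_k)$, and it is finitely generated and projective over $C(\T^2)$. We need these modules over a blow-up of the torus.

Let $\Sigma$ be obtained from $\T^2$ by replacing $0$ with the circle of rays in its tangent plane. Thus $\Sigma$ is a compact torus with one hole, and its interior is $\T^2\setminus\{0\}$. In polar coordinates a linear map $g$ is $(r,v)\mapsto(r|gv|,gv/|gv|)$, and this formula extends continuously to $r=0$. Hence $G$ acts on $\Sigma$, and the blow-down map $\Sigma\to\T^2$ is equivariant. We write $\iota$ for the homeomorphism given by $-1\in G$.

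\begin{lemma}\label{lem:Sigma}
Every complex vector bundle over $\Sigma$ is trivial, so that $\K_0(C(\Sigma))=\Z$ with its usual order. The action of $G$ on $\K_1(C(\Sigma))\cong\Z^2$ is an isomorphism $G\to\Aut(\K_1(C(\Sigma)))$, and $\iota$ acts as $-1$.
\end{lemma}

\begin{proof}
The space $\Sigma$ deformation retracts onto a wedge of two circles. This gives the first statement, together with a natural isomorphism $\K_1(C(\Sigma))\cong H^1(\Sigma;\Z)$. The blow-down identifies the latter group with $H^1(\T^2;\Z)=\Hom(\Z^2,\Z)$, on which $G$ acts by the contragredient representation.
\end{proof}

\begin{definition}
A \emph{correspondence} is a compact $G$-space $Y$ with two continuous equivariant maps $b,m\colon Y\to\Sigma$, where $m$ is a finite covering. Its \emph{degree} $\deg Y$ is the number of sheets of $m$.
\end{definition}

The module of $Y$ is $\E_Y=C(Y)$, with $C(\Sigma)$ acting on the left through $b$ and on the right through $m$, and with inner product
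\[ \langle\xi,\eta\rangle(y)=\sum_{m(p)=y}\overline{\xi(p)}\,\eta(p). \]
It is $G$-equivariant. As a right module it consists of the sections of the vector bundle with fibres $\ell^2(m^{-1}(y))$. It therefore induces an endomorphism $Y_*$ of $\K_*(C(\Sigma))$, and $Y_*$ is additive under disjoint unions.

A correspondence also acts on subsets $S\subseteq\Sigma$ and on finite signed measures $\nu$ on $\Sigma$, by
\[ Y(S)=b(m^{-1}(S)),\qquad \int f\,d(Y^\sharp\nu)=\int\sum_{m(p)=y}f(b(p))\,d\nu(y). \]

We use three correspondences.

\emph{Slope $1$.} Let $I=\Sigma$, with $b$ and $m$ the identity. Its degree is $1$.

\emph{Slopes $\pm2$.} Let $\Sigma'$ be the blow-up of $\T^2$ at all four points with $2x=0$. Doubling on $\T^2$ extends to a four-sheeted covering $m\colon\Sigma'\to\Sigma$. Let $b\colon\Sigma'\to\Sigma$ collapse the three boundary circles which do not lie over $0$. Then $(\Sigma',b,m)$ and $(\Sigma',\iota b,m)$ are the blown-up transversals $T_2$ and $T_{-2}$. Let $R$ be their disjoint union. Its degree is $8$.

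\emph{Slope $\infty$.} Let $O\subset\Sigma$ consist of the three points of order $2$. Put $J=O\times\Sigma$, with $b$ and $m$ the two projections. Its degree is $3$.

\begin{lemma}\label{lem:corr}
\begin{enumerate}
\item On $\K_0$, each $Y_*$ is multiplication by $\deg Y$. On $\K_1$ we have $I_*=1$ and $R_*=J_*=0$.
\item For every non-empty open set $\Omega\subseteq\Sigma$ there is $k\geq1$ such that $R^k(\{y\})$ meets $\Omega$ for all $y\in\Sigma$.
\item In the total variation norm, $\|Y^\sharp\nu\|\le\deg Y\cdot\|\nu\|$. If $\nu(\Sigma)=0$, then $J^\sharp\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement about $\K_0$ is a count of ranks. The left actions on the two summands of $\E_R$ differ by the automorphism $\iota^*$, which is $-1$ on $\K_1$, so the summands cancel. The left action on $\E_J$ factors through $C(O)$, which has trivial $\K_1$.

(2) Let $\bar y\in\T^2$ be the image of $y$. The image of $R^k(\{y\})$ in $\T^2$ contains all solutions of $2^kx=\bar y$, and these form a coset of $2^{-k}\Z^2/\Z^2$. The set $\Omega$ contains a ball in $\T^2\setminus\{0\}$, over which the blow-down is a bijection. For large $k$ every such coset meets this ball.

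(3) The inequality is immediate from the definition, and $J^\sharp\nu=\nu(\Sigma)\sum_{o\in O}\delta_o$.
\end{proof}

\section{The sign twist}\label{sec:twist}

Let $C=\{1,z\}$ be the group of order two, acting on a separable C*-algebra $D$, and write $\K^C_*(D)=\K_*(D\rtimes C)$. Tensoring with the sign character is an invertible element of $\KK^C(D,D)$, which we call the \emph{sign twist}. It acts on $\K^C_*(D)$ by an involution $t$.

Let $\Z$ act on $D$ through $C$. Inflating over $\R$ and dividing by $\Z$ produces the mapping torus
\[ M(D)=\{f\in C(\R,D): f(r+1)=z\cdot f(r)\}. \]
The following two sequences are standard. The first says that the kernel of inflation is the image of $1-t$.

\begin{lemma}\label{lem:seq}
There are six-term exact sequences, natural for $C$-equivariant automorphisms of $D$,
\begin{gather}
\cdots\to\K^C_i(D)\xrightarrow{\,1-t\,}\K^C_i(D)\to\K_i(M(D))\to\K^C_{i-1}(D)\to\cdots,\label{eq:gysin}\\
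\cdots\to\K_i(M(D))\to\K_i(D)\xrightarrow{\,1-z\,}\K_i(D)\to\K_{i-1}(M(D))\to\cdots.\label{eq:wang}
\end{gather}
\end{lemma}

\begin{proof}
Let $z$ act on $\C$ by $-1$. Let $\mathbb{D}$ be the open unit disc and $S$ its boundary, and consider the $C$-equivariant extension
\[ 0\to C_0(\mathbb{D})\otimes D\to C(\overline{\mathbb{D}})\otimes D\to C(S)\otimes D\to0. \]
The middle term has the equivariant $\K$-theory of $D$, by homotopy invariance. So does the ideal, by equivariant Bott periodicity \cite{Kas}. Under these identifications the inclusion induces multiplication by the Euler class $1-t$. Since $C$ acts freely on $S$, the fixed-point algebra of $C(S)\otimes D$ is a full corner in the crossed product \cite{RW}. Writing $S=\R/2\Z$, we see that this fixed-point algebra is $M(D)$. This gives \eqref{eq:gysin}.

The sequence \eqref{eq:wang} comes from the surjection $M(D)\to D$ given by evaluation at $0$, whose kernel is the suspension of $D$.
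\end{proof}

In the application both $\K$-groups are non-zero. An auxiliary symmetry of order three lets us discard $\K_0$.

\begin{proposition}\label{prop:lift}
Let $\Gamma$ be a finite group with central elements $z$ of order $2$ and $\omega$ of order $3$. Let $\Gamma$ act on a separable C*-algebra $B$ with torsion-free $\K$-groups. Suppose that $\K_1(B)=L\oplus L'$ as a $\Gamma$-module, where
\begin{enumerate}
\item $L$ is free abelian of finite rank, and on it $z=-1$ and $1+\omega+\omega^2=0$;
\item $\omega$ acts trivially on $L'$ and on $\K_0(B)$.
\end{enumerate}
Then there is a free $\Z/4$-module $\Lambda$ with an action of $\Gamma/\langle z\rangle$ such that $\Lambda/2\Lambda\cong L/2L$ as $\Gamma$-modules.
\end{proposition}

\begin{proof}
Choose a separable nuclear UCT algebra $P$ with $\K_0(P)=\Z[\frac12]/\Z$ and $\K_1(P)=0$. Put $D=B\otimes P$, with $\Gamma$ acting on the first factor, and put $C=\{1,z\}$. Since $z$ is central, $\Gamma$ acts on $D$ by $C$-equivariant automorphisms. So \eqref{eq:gysin} and \eqref{eq:wang} are sequences of $\Gamma$-modules.

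By the K\"unneth theorem \cite[Theorem 23.1.3]{Bl}, every group in these sequences is a $2$-primary torsion group, and $\K_i(D)=\K_i(B)\otimes\Z[\frac12]/\Z$. On $2$-primary torsion $\Gamma$-modules the central idempotent
\[ e=1-\tfrac13(1+\omega+\omega^2) \]
is defined, and $N\mapsto eN$ is an exact functor. By hypothesis,
\[ e\K_0(D)=0,\qquad e\K_1(D)=L\otimes\Z[\tfrac12]/\Z. \]
On the second group $1-z$ is multiplication by $2$, which is onto and has kernel $\frac12L/L\cong L/2L$. Hence \eqref{eq:wang} gives
\[ e\K_0(M(D))=0,\qquad e\K_1(M(D))\cong L/2L. \]
With $N_i=e\K^C_i(D)$, the sequence \eqref{eq:gysin} becomes
\[ 0\to N_1\xrightarrow{\,1-t\,}N_1\to L/2L\to N_0\xrightarrow{\,1-t\,}N_0\to0. \]

Since $t^2=1$, we have $(1-t)^{n+1}=2^n(1-t)$. Thus every element of $N_1$ is killed by a power of the injective map $1-t$, and $N_1=0$. On $N_0$ the map $1-t$ is onto and $(1+t)(1-t)=0$, so $t=-1$ there. Consequently multiplication by $2$ on $N_0$ is onto, and its kernel $N_0[2]$ is isomorphic to $L/2L$.

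Let $\Lambda=\{x\in N_0:4x=0\}$. Multiplication by $2$ maps $\Lambda$ onto $N_0[2]$ with kernel $N_0[2]=2\Lambda$. So $\Lambda$ is a free $\Z/4$-module, and $\Lambda/2\Lambda\cong L/2L$ equivariantly. Finally, $z$ acts on $D\rtimes C$ by conjugation with a unitary multiplier, so it acts trivially on $\Lambda$.
\end{proof}

\section{The splitting calculation}

Let $\Hur$ be the ring of Hurwitz quaternions, generated by $i$, $j$, $k$ and $\omega=\frac12(-1+i+j+k)$. It is free abelian of rank $4$, and $1+\omega+\omega^2=0$. The quaternion group $Q_8$ acts on $\Hur$ by left multiplication, and $\Z/3=\langle\omega\rangle$ acts by right multiplication. This defines a faithful action of $Q_8\times\Z/3$.

Theorem \ref{thm:main} will follow from the next two results.

\begin{theorem}\label{thm:pos}
Let $A$ be a unital simple A$\T$-algebra of real rank zero with $\K_1(A)\cong\Z^2$. Then there is an action of $\GL_2(\Z)$ on $A$ which is trivial on $\K_0(A)$ and induces an isomorphism $\GL_2(\Z)\to\Aut(\K_1(A))$.
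\end{theorem}

\begin{theorem}\label{thm:neg}
Let $B$ be a separable C*-algebra with torsion-free $\K$-groups. There is no action of $Q_8\times\Z/3$ on $B$ for which $\K_0(B)$ is a trivial module and $\K_1(B)$ is the direct sum of $\Hur$ and a trivial module.
\end{theorem}

\subsection{Construction of the action}\label{sec:constr}

Let $A$ be as in Theorem \ref{thm:pos}. Its ordered $\K_0$-group is a simple dimension group other than $\Z$. By \cite{EHS} it is the limit of a system of simplicially ordered groups
\[ \Z^{r_1}\xrightarrow{P_1}\Z^{r_2}\xrightarrow{P_2}\cdots, \]
where the matrices act on row vectors. After telescoping, we may assume that every entry of every $P_n$ is at least $50$, and that $[1]$ is represented by a vector $(d_1,\dots,d_{r_1})$ with positive entries.

Fix $n$, $i$ and $j$. Put $\delta=1$ if $i=j=1$, and $\delta=0$ otherwise. There are unique integers $u\in\{1,2,3\}$ and $v$ with
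\[ P_n(i,j)=\delta+8u+3v, \]
and then
\begin{equation}\label{eq:half}
\delta+8u\le25\le\tfrac12P_n(i,j).
\end{equation}
In particular $v>0$. Let $Y_n(i,j)$ be the disjoint union of $\delta$ copies of $I$, $u$ copies of $R$ and $v$ copies of $J$. It is a correspondence of degree $P_n(i,j)$.

Define $G$-equivariant, finitely generated projective Hilbert $C(\Sigma)$-modules by
\[ V_{1,i}=C(\Sigma)\otimes\C^{d_i},\qquad V_{n+1,j}=\bigoplus_iV_{n,i}\otimes_{C(\Sigma)}\E_{Y_n(i,j)}. \]
Put $B_n=\bigoplus_i\Comp(V_{n,i})$. The formula
\[ \varphi_n(a)_j=\bigoplus_ia_i\otimes1 \]
defines a unital $G$-equivariant $*$-homomorphism $\varphi_n\colon B_n\to B_{n+1}$. In terms of fibres,
\begin{equation}\label{eq:fibre}
\varphi_n(a)_j(y)=\bigoplus_i\ \bigoplus_{p\in Y_n(i,j),\ m(p)=y}a_i(b(p)).
\end{equation}
The map $b\colon R\to\Sigma$ is onto, so $\varphi_n$ is injective. Let $B=\varinjlim(B_n,\varphi_n)$, with the resulting action of $G$.

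By Lemma \ref{lem:Sigma}, each $B_n$ is a direct sum of matrix algebras over $C(\Sigma)$. Hence $B$ is unital, separable and infinite-dimensional, satisfies the UCT, and has nuclear dimension at most $2$.

\subsection{Computation of the invariant}

\begin{lemma}\label{lem:K}
There is an isomorphism $(\K_0(B),\K_0(B)^+,[1])\cong(\K_0(A),\K_0(A)^+,[1])$, and $G$ acts trivially on $\K_0(B)$. As a $G$-module, $\K_1(B)\cong\K_1(C(\Sigma))$.
\end{lemma}

\begin{proof}
The equivariant Morita equivalences $V_{n,i}$ identify $\K_*(B_n)$ with $\K_*(C(\Sigma))^{r_n}$ as a $G$-module. They identify $(\varphi_n)_*$ with the matrix of maps $Y_n(i,j)_*$. On $\K_0$ we obtain the ordered system $(\Z^{r_n},P_n)$, with the prescribed unit and trivial action. On $\K_1$, Lemma \ref{lem:corr}(1) shows that the $(1,1)$ entry is the identity and that all other entries vanish.
\end{proof}

\begin{lemma}\label{lem:simple}
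The algebra $B$ is simple.
\end{lemma}

\begin{proof}
A non-zero closed ideal of $B$ contains a non-zero element $a$ of some $B_n$. Some component $a_i$ is non-zero at every point of a non-empty open set $\Omega\subseteq\Sigma$. Choose $k$ as in Lemma \ref{lem:corr}(2). Each correspondence in the system contains a copy of $R$. So by \eqref{eq:fibre}, every component of the image of $a$ in $B_{n+k}$ contains, at every $y\in\Sigma$, a summand $a_i(x)$ with $x\in\Omega$. This image vanishes in no irreducible representation of $B_{n+k}$, and hence generates an ideal containing $1$.
\end{proof}

\begin{lemma}\label{lem:traces}
The map from tracial states of $B$ to states of $\K_0(B)$ is an affine homeomorphism.
\end{lemma}

\begin{proof}
The map is affine and continuous, and its domain is compact, so we need only show that it is bijective. A trace on $B_n$ has the form
\[ a\longmapsto\sum_i\int\tr a_i(x)\,d\mu_{n,i}(x) \]
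for unique positive measures $\mu_{n,i}$ on $\Sigma$. The masses $s_{n,i}=\mu_{n,i}(\Sigma)$ are its values on the generators of $\K_0(B_n)$. By \eqref{eq:fibre}, traces on the algebras $B_n$ are compatible exactly when
\[ \mu_{n,i}=\sum_jY_n(i,j)^\sharp\mu_{n+1,j}. \]

Fix a state on $\K_0(B)$. The tracial states of $B_n$ which induce its restriction form a non-empty compact set. The inverse limit of these sets is non-empty, which proves surjectivity.

Now let two traces on $B$ induce the same state, and let $\nu_{n,i}$ be the differences of their measures. Then $\nu_{n,i}(\Sigma)=0$ and $\|\nu_{n,i}\|\le2s_{n,i}$. By Lemma \ref{lem:corr}(3), the copies of $J$ contribute nothing to $Y_n(i,j)^\sharp\nu_{n+1,j}$. So \eqref{eq:half} yields
\[ \|\nu_{n,i}\|\le\tfrac12\sum_jP_n(i,j)\,\|\nu_{n+1,j}\|. \]
Iterate this $k$ times, and use $s_{n,i}=\sum_jP_n(i,j)s_{n+1,j}$. The result is $\|\nu_{n,i}\|\le2^{1-k}s_{n,i}$. Letting $k\to\infty$ shows that the two traces agree.
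\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Lemmas \ref{lem:K} and \ref{lem:traces} give $\Ell(B)\cong\Ell(A)$. By Lemma \ref{lem:simple} and Theorem \ref{thm:class}, $B\cong A$. Transport the action of $G$ to $A$. It has the required effect on $\K$-theory by Lemmas \ref{lem:K} and \ref{lem:Sigma}.
\end{proof}

\subsection{The Hurwitz lattice}

The element $-1\in Q_8$ acts trivially on $\Hur/2\Hur$, which is therefore a module over the Klein group $Q_8/\{\pm1\}$.

\begin{lemma}\label{lem:hurwitz}
The $Q_8/\{\pm1\}$-module $\Hur/2\Hur$ is not the reduction of a representation of $Q_8/\{\pm1\}$ on a free $\Z/4$-module.
\end{lemma}

\begin{proof}
The quaternion $(i-1)^{-1}(j-1)=\frac12(1+i-j-k)$ is a unit of $\Hur$. Permuting $i$, $j$, $k$ cyclically, we see that the right ideal $\Pi=(q-1)\Hur$ is the same for $q=i,j,k$. It has index $4$, because $q-1$ has norm $2$. Also $(q-1)\Pi=(q-1)^2\Hur=2\Hur$. So on $\Hur/2\Hur$, each of the three operators $q-1$ has kernel and image equal to the two-dimensional subspace $\Pi/2\Hur$.

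In a suitable basis, $i$, $j$ and $k=ij$ therefore act by the matrices
\[ \begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad\begin{bmatrix}1&S\\0&1\end{bmatrix},\qquad\begin{bmatrix}1&1+S\\0&1\end{bmatrix}, \]
with $2\times2$ blocks over $\F_2$, where $S$ and $1+S$ are both invertible. From $\det(1+S)=1+\tr S+\det S$ we get $\tr S=1$.

Suppose that the first two matrices lift to commuting involutions over $\Z/4$,
\[ \begin{bmatrix}1+2X&Z\\ *&1+2Y\end{bmatrix},\qquad\begin{bmatrix}1+2X'&Z'\\ *&1+2Y'\end{bmatrix}, \]
with $Z\equiv1$ and $Z'\equiv S$ modulo $2$. Compute the upper right blocks of the two squares and of the two products, and divide by $2$. This gives the following equations over $\F_2$:
\[ 1+X+Y=0,\qquad S+X'S+SY'=0,\qquad XS+Y'=X'+SY. \]
The first gives $\tr(SY)=\tr S+\tr(XS)$. The second gives $Y'=1+S^{-1}X'S$, and so $\tr Y'=\tr X'$, because the $2\times2$ identity has trace $0$. Taking the trace of the third now gives $\tr S=0$, a contradiction.
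\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Such an action would satisfy the hypotheses of Proposition \ref{prop:lift}, with $z=-1\in Q_8$ and $L=\Hur$. Restricted to $Q_8$, the conclusion of that proposition contradicts Lemma \ref{lem:hurwitz}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:pos} applies to $A_\theta$. It gives a homomorphism $\alpha\colon G\to\Aut(A_\theta)$ whose composition $\kappa$ with the quotient map in \eqref{eq:ER} is an automorphism of $G$. Then $\alpha\circ\kappa^{-1}$ is a section. This proves (1).

If $d\ge3$, then $\K_1(A)$ is free of rank $2^{d-1}\geq4$, so we may identify it with $\Hur\oplus\Z^{2^{d-1}-4}$. Let $Q_8\times\Z/3$ act on $\Hur$ as above, and trivially on the other summand, on $\K_0(A)$ and on the trace. This is a faithful action on $\Ell(A)$, and by Theorem \ref{thm:neg} no action on $A$ induces it. This proves (2). A section of \eqref{eq:ell} would provide such an action, so there is none.
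\end{proof}

\section{A commuting trace-scaling automorphism}

Automorphisms of $A_\theta\otimes\Comp$ may rescale the trace. They act on $\K$-theory through the group
\[ \mathcal G_\theta=\{\lambda>0:\lambda(\Z+\theta\Z)=\Z+\theta\Z\}\times\GL_2(\Z); \]
see Kodaka's computation of the Picard group \cite{Ko}. The first factor is infinite cyclic if $\theta$ is quadratic, and trivial otherwise. In the second case Theorem \ref{thm:main} already lifts all of $\mathcal G_\theta$.

In the quadratic case we use the fact that one correspondence, $R$, makes the limit simple when it is iterated. The inductive system can therefore be taken stationary. Point evaluations alone would not allow this.

\begin{theorem}\label{thm:RM}
If $\theta$ is a quadratic irrational, then $\Z\times\GL_2(\Z)$ acts on $A_\theta\otimes\Comp$ in such a way that the induced map $\Z\times\GL_2(\Z)\to\mathcal G_\theta$ is injective and has image of finite index.
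\end{theorem}

\begin{proof}
By Effros and Shen \cite{ES}, the ordered group $\Z+\theta\Z$ is the limit of the matrices $\mat{a_n&1\\1&0}$, where the $a_n$ are the partial quotients of $\theta$. These are eventually periodic. So in Section \ref{sec:constr} we may take all the $P_n$ equal to one matrix $P\in\GL_2(\Z)$. The correspondences $Y_n(i,j)$ are then independent of $n$. Their modules together form an equivariant bimodule $\E$ over $D=C(\Sigma)\oplus C(\Sigma)$. Putting $V_n=V_{n,1}\oplus V_{n,2}$, we have $V_{n+1}=V_n\otimes_D\E$ and $B_n=\Comp(V_n)$.

Let $H=\ell^2(G)\otimes\ell^2(\mathbb{N})$, with the regular representation on the first factor. By Lemma \ref{lem:Sigma}, there is a unitary $w\colon\ell^2(\mathbb{N})\otimes\E\to\ell^2(\mathbb{N})\otimes D$ of right Hilbert $D$-modules. The formula
\[ \widetilde w(\delta_g\otimes\xi)=\delta_g\otimes g\,w(g^{-1}\xi) \]
defines an equivariant unitary $\widetilde w\colon H\otimes\E\to H\otimes D$. Thus $\varphi(a)=\widetilde w(a\otimes1_\E)\widetilde w^*$ is a $G$-equivariant endomorphism of $\Comp(H\otimes D)$.

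In the same way there is an equivariant unitary $w_1\colon H\otimes V_1\to H\otimes D$. Put $w_{n+1}=\widetilde w(w_n\otimes1_\E)$. These unitaries give an equivariant isomorphism
\[ \Comp(H)\otimes B\cong\varinjlim\bigl(\Comp(H\otimes D),\varphi\bigr). \]
The left side is isomorphic to $A_\theta\otimes\Comp$. On the right side, $\varphi$ induces an automorphism $\beta$ which commutes with $G$. By the proof of Lemma \ref{lem:K}, $\beta$ is the identity on $\K_1$, and it acts on $\K_0=\Z^2$ by $P\neq1$. So $\beta$ generates a subgroup of finite index in the first factor of $\mathcal G_\theta$, while $G$ maps isomorphically onto the second.
\end{proof}

\begin{remark}
We do not know whether the whole of $\mathcal G_\theta$ lifts when $\theta$ is quadratic. Theorems \ref{thm:pos} and \ref{thm:neg} also leave open the lifting of $\GL_3(\Z)$ to A$\T$-algebras with $\K_1\cong\Z^3$, a rank which does not occur for noncommutative tori.
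\end{remark}

\end{document}
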